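\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage{tikz}

\title{Planar graphs and computable colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\RCA}{\ensuremath{\mathsf{RCA}_0}}
\newcommand{\WKL}{\ensuremath{\mathsf{WKL}_0}}

\begin{document}
\pagestyle{plain}

\begin{abstract}
We determine how many colors are needed to color computably the highly
computable graphs on a fixed surface. For $2\le k\le \ell$, every
$k$-colorable graph of this kind has a computable $\ell$-coloring if
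and only if $\ell\ge\min\{2k-1,5\}$. In particular the five color
theorem holds effectively, and so does Heawood's theorem for all other
surfaces. This improves bounds obtained by Bean in 1976. For the lower
bound we construct a $3$-colorable highly computable planar graph of
bounded degree all of whose $4$-colorings have PA degree. We also
solve the corresponding problems for graphs without short cycles.
\end{abstract}
\maketitle

A graph is \emph{highly computable} (or \emph{highly recursive}) if
its vertices form a computable set of natural numbers, each vertex has
finitely many neighbors, and the complete list of these neighbors can
be computed from the vertex. An algorithm which colors such a graph
can inspect an arbitrarily large ball around a vertex before choosing
its color, but cannot revise the choice afterwards. For this reason a
computable coloring may need more colors than an arbitrary one. A
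general reference on the subject is Gasarch's survey \cite{Gasarch}.

The study of computable colorings goes back to Bean (\cite{Bean}),
whose motivating problem was the effective content of the four color
conjecture. He showed that a planar graph whose edge relation is
merely computable may have no computable coloring with finitely many
colors. For highly computable graphs he obtained the following bound,
where $\chi(\Sigma)$ is the largest chromatic number of a finite graph
embeddable in the surface $\Sigma$.

\begin{known}\label{bean}
Every highly computable graph on an orientable surface $\Sigma$ has a
computable coloring with $2\chi(\Sigma)-2$ colors.
\end{known}

This gives six colors for the plane and twelve for the torus. Bean
also constructed a $3$-colorable highly computable planar graph with
no computable $3$-coloring.

When there is no topological hypothesis the exact answer is known. It
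is due to Schmerl (\cite{Schmerl}; see also \cite{CP}).

\begin{known}\label{schmerl}
Let $k\ge2$. Every $k$-colorable highly computable graph has a
computable $(2k-1)$-coloring, and some such graph has no computable
$(2k-2)$-coloring.
\end{known}

These results leave two problems about graphs on a surface: to find
the best bound in Theorem \ref{bean}, and to decide for which $k$ the
bound of Theorem \ref{schmerl} remains sharp. As far as we know, no
improvement of Theorem \ref{bean} has been established.\footnote{Our
recollection is that \cite{Gasarch} reports a claim by Carstens of the
bound five for planar graphs, regards the proof as incorrect, and
lists the problem as open. We have not been able to recheck this
report or to consult the claim.} Five color theorems are known for
other kinds of definable colorings: see \cite{Timar} for invariant
colorings of random planar maps, \cite[Theorem 3.15]{Bernshteyn} for
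planar Borel graphs of subexponential growth, and
\cite[Theorem 6.4]{HST} for hyperfinite measure preserving planar
graphs.

\bigskip

In this paper we solve both problems, for every surface and every $k$.
Our graphs are not required to be connected; Remark \ref{connected}
explains what is left open under that additional requirement.

\section{Overview of the results}

Our positive result says that on a fixed surface computability costs
nothing once five colors are available. It holds also for colorings
from lists. (Precise definitions are in Section \ref{sect:def}.)

\begin{theorem}\label{upper}
Let $G$ be a highly computable graph of finite Euler genus, and let
$L$ be a computable assignment of lists of size at least $5$ to its
vertices. If $G$ has an $L$-coloring then it has a computable
$L$-coloring.
\end{theorem}

Finite planar graphs can be colored from any lists of size $5$
(\cite{Thomassen-5}), and $\chi(\Sigma)\ge6$ for every closed surface
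other than the sphere. By compactness we obtain:

\begin{cor}\label{five}
Every highly computable planar graph has a computable $5$-coloring,
and even a computable coloring from any computable lists of size $5$.
If $\Sigma$ is a closed surface other than the sphere, every highly
computable graph on $\Sigma$ has a computable $\chi(\Sigma)$-coloring.
\end{cor}

The second bound is obviously optimal. Our negative result shows that
the first one is optimal as well, even for $3$-colorable graphs.

\begin{theorem}\label{lower}
There exists a $3$-colorable highly computable planar graph of bounded
degree all of whose $4$-colorings have PA degree. In particular it has
no computable $4$-coloring.
\end{theorem}

Thus the bound of Theorem \ref{schmerl} is attained by planar graphs
when $k=3$, while for $k\ge4$ it is not attained on any surface. The
complete picture is the following.

\begin{theorem}\label{classification}
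Let $g\ge0$ and $2\le k\le\ell$. The following are equivalent:
\begin{enumerate}[(i)]
\item every $k$-colorable highly computable graph of Euler genus at
most $g$ has a computable $\ell$-coloring;
\item $\ell\ge\min\{2k-1,5\}$.
\end{enumerate}
\end{theorem}

Section \ref{sect:finite} contains the finite combinatorics. Theorem
\ref{upper} is proved in Section \ref{sect:upper}. Its proof is short,
because the hard work is done by a theorem of Postle and Thomas on
critical graphs: we use it to show that one can decide whether a
finite partial coloring extends to the whole graph.

Theorems \ref{lower} and \ref{classification} are proved in Section
\ref{sect:lower}, where we also translate them into the language of
reverse mathematics. The difficulty in Theorem \ref{lower} is that a
$3$-colorable graph cannot force two vertices to have the same color
in all its $4$-colorings, since one of them can always be given the
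unused color. Instead we build a $3$-colorable graph in which a
$4$-coloring can give different colors to two specified vertices only
by predicting correctly a later step of the construction.

In Section \ref{sect:girth} we show that Theorem \ref{classification}
holds for triangle-free graphs with $4$ in place of $5$, and for
graphs of girth at least five with $3$ in place of $5$.

\begin{remark}\label{connected}
The graph of Theorem \ref{lower} has infinitely many components. For
\emph{connected} highly computable planar graphs Corollary \ref{five}
lowers the bound from six to five, but we do not know whether four
colors suffice. On the other surfaces the bound $\chi(\Sigma)$ is of
course optimal for connected graphs too.
\end{remark}

\section{Definitions and basic facts}\label{sect:def}

Graphs are simple and colorings are proper. A $k$-coloring takes its
values in $\{1,\dots,k\}$. If $X$ is a set of vertices of $G$, then
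$G[X]$ is the subgraph induced by $X$, and $B_G(X,r)$ is the subgraph
induced by the vertices at distance at most $r$ from $X$.

\begin{definition}
A graph is \emph{on the surface} $\Sigma$ if all its finite subgraphs
embed in $\Sigma$. It has \emph{Euler genus at most} $g$ if each of
its finite subgraphs embeds in a surface of Euler genus at most $g$.
It is \emph{planar} if this holds with $g=0$.
\end{definition}

No embedding is given as part of the input to our algorithms.

\begin{definition}
A \emph{list assignment} $L$ associates to each vertex $v$ a finite
set $L(v)\subseteq\N$. It is \emph{computable} if the complete list of
the elements of $L(v)$ can be computed from $v$. An
\emph{$L$-coloring} is a coloring $c$ such that $c(v)\in L(v)$ for
every $v$. A finite graph is \emph{$L$-critical} if it has no
$L$-coloring but all its proper subgraphs have one.
\end{definition}

An $L$-critical graph is connected, and every finite graph with no
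$L$-coloring has an $L$-critical subgraph. We need the following
theorem of Postle and Thomas (see \cite[Theorem 1.3]{PT} and the
sentence after it). It strengthens Thomassen's theorem that only
finitely many $6$-critical graphs embed in a given surface
(\cite{Thomassen-crit}).

\begin{theorem}\label{PT}
There is a positive integer $\beta$ with the following property. Let
$t\in\{3,4,5\}$, let $K$ be a finite graph of girth at least $8-t$ and
Euler genus at most $g$, and let $L$ assign lists of size at least $t$
to the vertices of $K$. If $K$ is $L$-critical then it has at most
$\beta g$ vertices.
\end{theorem}

For $t=5$ the condition on the girth is vacuous.

A set $X\subseteq\N$ \emph{separates} $A$ from $B$ if $A\subseteq X$
and $B\cap X=\emptyset$. Throughout the paper
\[
A=\{e\mid\varphi_e(e)=0\}\quad\text{and}\quad
B=\{e\mid\varphi_e(e)=1\},
\]
where $\varphi_e$ is the $e$-th partial computable function. A
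function has \emph{PA degree} if it computes a set separating $A$ from
$B$. Such a function is not computable, and it computes a path through
every infinite computable binary tree (see \cite{JS}). Fix computable
enumerations $(A_s)$ and $(B_s)$ of $A$ and $B$. Let $s(i)$ be the
least $s\ge1$ such that $i\in A_s\cup B_s$, with $s(i)=\infty$ if
there is none. Coding a separation problem into a coloring problem is
a standard technique (see e.g.\ \cite{GH}).

We will use a homotopy invariant of $4$-colorings. Invariants of this
kind are classical (see e.g.\ \cite{Fisk}). View graphs as
one-dimensional complexes, so that a $4$-coloring of $G$ defines a
continuous map from $G$ to the complete graph $K_4$.

\begin{definition}
Let $c$ be a $4$-coloring of $G$. A cycle of $G$ is \emph{trivial}
(for $c$) if its image under $c$ is a null-homotopic loop in $K_4$.
\end{definition}

Triviality can be read off the colors. A path of $G$ gives a word in
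the letters $1,2,3,4$, which we \emph{reduce} by replacing subwords of
the form $\alpha\gamma\alpha$ with $\alpha$ as long as possible. The
result does not depend on the order of the replacements. Given two
distinct vertices of a cycle, the cycle is trivial if and only if its
two arcs from the first vertex to the second have the same reduced
word.

We call a $4$-cycle \emph{rainbow} if its vertices have four different
colors. A \emph{hexagon} is a $6$-cycle.

\begin{lemma}\label{homotopy}
Let $c$ be a $4$-coloring of a finite plane graph.
\begin{enumerate}[(i)]
\item A $4$-cycle which is not rainbow is trivial.
\item If the disc bounded by a cycle $Z$ is subdivided into discs
bounded by trivial cycles, then $Z$ is trivial.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i) two opposite vertices have the same color $\alpha$, and both
arcs between them reduce to $\alpha$. For (ii), restrict the map
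defined by $c$ to the boundaries of the smaller discs. This
restriction extends continuously over each of these discs, and hence
over the disc bounded by $Z$.
\end{proof}

\section{Finite graphs}\label{sect:finite}

We first show that if a partial coloring does not extend, the reason
can be found at bounded distance. Statements of this kind are part of
the theory developed in \cite{Thomassen-crit} and \cite{PT}; we derive
the version we need from Theorem \ref{PT}.

\begin{lemma}\label{local}
Let $H$ be a finite graph of Euler genus at most $g$, and let $L$ be
an assignment of lists of size at least $5$ such that $H$ has an
$L$-coloring. Let $\phi$ be an $L$-coloring of $H[X]$, and let
$r=\beta(g+4|X|)$. If $\phi$ extends to an $L$-coloring of $B_H(X,r)$,
then it extends to an $L$-coloring of $H$.
\end{lemma}
\begin{proof}
We define a graph $H^+\supseteq H$ and lists $L^+$. For $x\in X$ let
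$L^+(x)$ be a five-element subset of $L(x)$ containing $\phi(x)$. The
other vertices of $H$ keep their lists. Fix a set $D$ of four colors
which occur in no list. For each $x\in X$ and each
$\alpha\in L^+(x)\setminus\{\phi(x)\}$ add five new vertices which
form a copy of $K_6$ together with $x$, and give them the list
$D\cup\{\alpha\}$.

These five vertices can be colored from their list, and any such
coloring uses $\alpha$ and does not use $\phi(x)$. Hence every
$L^+$-coloring of $H^+$ extends $\phi$. Since $K_6$ embeds in the
projective plane, and each of the $4|X|$ copies is attached at a
single vertex, $H^+$ has Euler genus at most $g+4|X|$.

Suppose that $\phi$ does not extend to $H$. Then $H^+$ has an
$L^+$-critical subgraph $K$. It is connected, and by Theorem \ref{PT}
it has at most $r$ vertices. Moreover $K$ meets $X$, because $H^+-X$
has an $L^+$-coloring. If $v$ is a vertex of both $K$ and $H$, a
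shortest path in $K$ from $v$ to $X$ lies in $H$ and has length less
than $r$. Therefore $K$ is contained in the union of $B_H(X,r)$ and
the copies of $K_6$. By hypothesis this union has an $L^+$-coloring, a
contradiction.
\end{proof}

We now turn to the graphs used in the proof of Theorem \ref{lower}.

\begin{definition}\label{def:fork}
Let $(u,a,u',a')$ be a $4$-cycle bounding a face of a plane graph. To
\emph{insert a fork} in $(u,a,u',a')$ means to draw in this face three
paths with new internal vertices
\[
a\,p\,w\,q\,a',\qquad a\,y\,a',\qquad a\,p'\,w'\,q'\,a',
\]
and the edges $up$, $uq$, $u'p'$, $u'q'$, as in Figure \ref{fig:fork}.
The \emph{hexagons of the fork} are the facial cycles
\[
Z=(a,p,w,q,a',y)\quad\text{and}\quad Z'=(a,p',w',q',a',y).
\]
\end{definition}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.8,
 every node/.style={circle,draw,fill=white,inner sep=0pt,
 minimum size=15pt,font=\small}]
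\node (a) at (-4.5,0) {$a$};    \node (aa) at (4.5,0) {$a'$};
\node (u) at (0,2.7) {$u$};     \node (uu) at (0,-2.7) {$u'$};
\node (p) at (-1.5,1.1) {$p$};  \node (w) at (0,1.1) {$w$};
\node (q) at (1.5,1.1) {$q$};   \node (y) at (0,0) {$y$};
\node (pp) at (-1.5,-1.1) {$p'$};\node (ww) at (0,-1.1) {$w'$};
\node (qq) at (1.5,-1.1) {$q'$};
\draw (u)--(a)--(uu)--(aa)--(u);
\draw (a)--(p)--(w)--(q)--(aa);
\draw (a)--(y)--(aa);
\draw (a)--(pp)--(ww)--(qq)--(aa);
\draw (p)--(u)--(q);
\draw (pp)--(uu)--(qq);
\node[draw=none,fill=none] at (1.1,0.5) {$Z$};
\node[draw=none,fill=none] at (1.1,-0.5) {$Z'$};
\end{tikzpicture}
\caption{\label{fig:fork}A fork in the cycle $(u,a,u',a')$.}
\end{figure}

It is important that neither hexagon contains $u$ or $u'$.

\begin{lemma}\label{fork4}
If both hexagons of a fork are trivial for a $4$-coloring $c$, then
$(u,a,u',a')$ is not rainbow.
\end{lemma}
\begin{proof}
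Suppose it is rainbow. Since $y$ is adjacent to $a$ and $a'$, its
color is $c(u)$ or $c(u')$, and by symmetry we can assume $c(y)=c(u)$.
The word $c(a)\,c(y)\,c(a')$ is reduced. As $Z$ is trivial, this word
is obtained from
\[
c(a)\,c(p)\,c(w)\,c(q)\,c(a')
\]
by exactly one replacement. Each of the three possible replacements
leaves $c(p)$ or $c(q)$ as the middle letter. Hence $p$ or $q$ has the
color of $u$, although both are adjacent to $u$.
\end{proof}

A cycle is \emph{bicolored} if only two colors occur on it.

\begin{lemma}\label{fork3}
Every $3$-coloring $\phi$ of $(u,a,u',a')$ extends to a $3$-coloring
of the fork. Moreover:
\begin{enumerate}[(i)]
\item if $\phi(a)=\phi(a')$, there is an extension in which $Z$ is
bicolored, and there is one in which $Z'$ is bicolored;
\item if $(u,a,u',a')$ is bicolored, there is an extension in which
both $Z$ and $Z'$ are bicolored.
\end{enumerate}
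\end{lemma}
\begin{proof}
The vertices $p,q,p',q'$ are pairwise nonadjacent. Each of them has
exactly two neighbors on the $4$-cycle, these have different colors,
and we give it the third color. The vertices $w,w',y$ have degree two
and can be colored afterwards.

If $\phi(a)=\phi(a')$ then $\phi(p)=\phi(q)$ and $\phi(p')=\phi(q')$.
Give $w$ and $w'$ the color of $a$. The choice $\phi(y)=\phi(p)$ makes
$Z$ bicolored, and the choice $\phi(y)=\phi(p')$ makes $Z'$ bicolored.
If in addition $\phi(u)=\phi(u')$, the two choices coincide.
\end{proof}

Next we define two operations on a hexagonal face. The first forces
its boundary to be trivial. The second postpones the decision whether
to do so.

\begin{definition}\label{def:refine}
Let $(x_0,\dots,x_5)$ be a chordless hexagon bounding a face, with
indices taken modulo $6$.

To \emph{close} the hexagon, draw the edge $x_0x_3$ in the face. In
each of the two resulting faces add a vertex adjacent to its four
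corners.

To \emph{refine} the hexagon, draw in the face a new hexagon
$(x'_0,\dots,x'_5)$ and the edges $x_ix'_i$. Then for each $i$
consider the face bounded by
\[
(u,a,u',a')=(x_i,x_{i+1},x'_{i+1},x'_i)
\]
and do the following:
\begin{enumerate}[(1)]
\item draw two paths $u\,b\,u'$ and $u\,b'\,u'$ with new middle
vertices, dividing the face into faces bounded by $(u,a,u',b)$,
$(u,b,u',b')$ and $(u,b',u',a')$;
\item in the first and in the third of these faces add a vertex
adjacent to the four corners;
\item insert a fork in $(u,b,u',b')$, so that its three paths go from
$b$ to $b'$.
\end{enumerate}
The \emph{children} of the refined hexagon are $(x'_0,\dots,x'_5)$ and
the twelve hexagons of the six forks.
\end{definition}

The thirteen children are chordless and bound faces. They consist
entirely of new vertices. We fix once and for all a numbering of the
vertices of each child and of each hexagon of a fork, so that the
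operations can be iterated.

\begin{lemma}\label{refine}
Suppose a hexagon $Z$ has been refined.
\begin{enumerate}[(i)]
\item If all its children are trivial for a $4$-coloring, then so is
$Z$.
\item Every $3$-coloring of $Z$ extends to a $3$-coloring of the
refinement. If $Z$ is bicolored, the extension can be chosen so that
all its children are bicolored.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Fix $i$ and use the notation of Definition \ref{def:refine}. The
cycles $(u,a,u',b)$ and $(u,b',u',a')$ are not rainbow, because the
vertices of each have a common neighbor. By Lemma \ref{fork4} neither
is $(u,b,u',b')$. By Lemma \ref{homotopy} the cycle
$(x_i,x_{i+1},x'_{i+1},x'_i)$ is trivial. Since $(x'_0,\dots,x'_5)$ is
also trivial, a second application of Lemma \ref{homotopy}(ii) shows
that $Z$ is trivial.

(ii) Give $x'_{i+1}$ the color of $x_i$. This is proper on the new
hexagon and on the edges $x_ix'_i$, and for each $i$ the vertices $u$
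and $u'$ get the same color. Give $b$ the color of $a$, and $b'$ the
color of $a'$. Then $(u,a,u',b)$ and $(u,b',u',a')$ are bicolored, so
the vertices added in step (2) can be colored. The fork can be colored
by Lemma \ref{fork3}.

If $Z$ is bicolored, then so are $(x'_0,\dots,x'_5)$ and the six
cycles $(u,b,u',b')$, and we use Lemma \ref{fork3}(ii).
\end{proof}

\begin{definition}
To \emph{fill a hexagon to depth $0$} is to close it. To \emph{fill it
to depth $n+1$} is to refine it and then fill each of its children to
depth $n$. To \emph{fill it to depth $\infty$} is to refine it, then
refine its children, then their children, and so on forever.
\end{definition}

\begin{lemma}\label{fill}
Suppose a hexagon $Z$ is filled to depth $n\le\infty$.
\begin{enumerate}[(i)]
\item If $n<\infty$ then $Z$ is trivial for every $4$-coloring of the
filling.
\item If $n<\infty$ then every $3$-coloring of $Z$ in which $Z$ is
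bicolored extends to a $3$-coloring of the filling.
\item If $n=\infty$ then every $3$-coloring of $Z$ extends to a
$3$-coloring of the filling.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $n=0$. Neither of the $4$-cycles $(x_0,x_1,x_2,x_3)$ and
$(x_3,x_4,x_5,x_0)$ can be rainbow, so (i) follows from Lemma
\ref{homotopy}. If $Z$ is bicolored then $x_0$ and $x_3$ have
different colors, and the two new vertices can take the third color.
This proves (ii). For $0<n<\infty$ both statements follow by induction
from Lemma \ref{refine}. For (iii) apply the first part of Lemma
\ref{refine}(ii) to each generation in turn.
\end{proof}

\section{Computable colorings}\label{sect:upper}

Let $G$ and $L$ be as in Theorem \ref{upper}, assume that $G$ has an
$L$-coloring, and let $g$ bound the Euler genus of $G$. If $X$ is
finite, call an $L$-coloring of $G[X]$ \emph{extendible} if it extends
to an $L$-coloring of $G$.

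\begin{lemma}\label{decidable}
Given a finite set $X$ of vertices and an $L$-coloring $\phi$ of
$G[X]$, we can decide whether $\phi$ is extendible.
\end{lemma}
\begin{proof}
Let $r=\beta(g+4|X|)$. We claim that $\phi$ is extendible if and only
if it extends to an $L$-coloring of $B_G(X,r)$. This suffices, because
$B_G(X,r)$ is a finite graph which we can compute together with its
lists.

One direction is clear. For the other, suppose $\phi$ extends to
$B_G(X,r)$, and let $H$ be a finite induced subgraph of $G$ containing
$X$. Then $H$ has an $L$-coloring and $B_H(X,r)\subseteq B_G(X,r)$, so
$\phi$ extends to $H$ by Lemma \ref{local}. Since $H$ is arbitrary and
the lists are finite, $\phi$ extends to $G$ by K\"onig's Lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
We color the vertices in increasing order, keeping the partial
coloring extendible. The empty coloring is extendible by hypothesis.
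If $\phi$ is extendible and $v$ is the next vertex, there is
$\alpha\in L(v)$ such that $\phi\cup\{(v,\alpha)\}$ is an extendible
$L$-coloring. By Lemma \ref{decidable} we can find the least such
$\alpha$, and we assign it to $v$. The union of the partial colorings
is a computable $L$-coloring of $G$.
\end{proof}

\begin{remark}
The procedure is uniform in $g$, $G$ and $L$. It needs no bound on the
degrees and no information about the components of $G$.
\end{remark}

\section{Colorings of PA degree}\label{sect:lower}

\begin{definition}\label{def:link}
For $j\in\N$ the \emph{link} $E_j$ is the following plane graph. Take
a $4$-cycle $(u,a,u',a')$, draw the edge $uu'$ outside it, and insert
a fork inside it, with hexagons $Z$ and $Z'$. Then
\begin{itemize}
\item fill $Z$ to depth $s(j)$ if $j\in A$, and to depth $\infty$
otherwise;
\item fill $Z'$ to depth $s(j)$ if $j\in B$, and to depth $\infty$
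otherwise.
\end{itemize}
The vertices $a$ and $a'$ are the \emph{terminals} of the link.
\end{definition}

\begin{lemma}\label{link}
For every $j$ the following hold.
\begin{enumerate}[(i)]
\item $E_j$ has a $3$-coloring in which the terminals have the same
color.
\item Let $c$ be a $4$-coloring of $E_j$ in which the terminals have
different colors. If $j\in A$ then $Z$ is trivial for $c$, while if
$j\in B$ then $Z$ is not trivial for $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Give color $1$ to $a$ and $a'$, color $2$ to $u$, and color $3$ to
$u'$. Since $A\cap B=\emptyset$, at most one of $Z$ and $Z'$ is filled
to finite depth. By Lemma \ref{fork3}(i) we can color the fork so that
this hexagon, if it exists, is bicolored. Now use parts (ii) and (iii)
of Lemma \ref{fill}.

(ii) If $j\in A$ then $Z$ is trivial by Lemma \ref{fill}(i). If
$j\in B$ then $Z'$ is trivial for the same reason. The cycle
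$(u,a,u',a')$ is rainbow, because $c(a)\ne c(a')$ and $uu'$ is an
edge. By Lemma \ref{fork4}, $Z$ is not trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
For $i,j\in\N$ we define a graph $G_{i,j}$. Start with vertices $v_n$
and $v'_n$ for each $n\in\N$ with $n\le s(i)$. To \emph{link} two of
these vertices means to add a new copy of $E_j$ having them as its
terminals. Then:
\begin{itemize}
\item for each $n<s(i)$, link $v_n$ to $v_{n+1}$ and $v'_n$ to
$v'_{n+1}$;
\item if $i\in A$, link $v_{s(i)}$ to $v'_{s(i)}$;
\item if $i\in B$, add the edge $v_{s(i)}v'_{s(i)}$.
\end{itemize}
Let $G$ be the disjoint union of all the graphs $G_{i,j}$.

\begin{claim}
$G$ is planar and $3$-colorable.
\end{claim}
\begin{proof}
Each component of $G$ is a chain of links and at most one further
edge, in which consecutive pieces share exactly one vertex and the
other pairs of pieces are disjoint. Hence every block of a finite
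subgraph of $G$ is contained in one piece. The pieces are planar, and
a finite graph with planar blocks is planar.

In $G_{i,j}$ give color $1$ to all the $v_n$. Give all the $v'_n$
color $2$ if $i\in B$, and color $1$ otherwise. By Lemma
\ref{link}(i), after permuting the colors if necessary, this coloring
extends to every link.
\end{proof}

\begin{claim}
$G$ has maximum degree at most $42$, and it is highly computable under
a natural coding of its vertices.
\end{claim}
\begin{proof}
Refining a hexagon gives $8$ new neighbors to each of its vertices,
and closing it gives at most $3$. Since the children of a hexagon
consist of new vertices, the later steps of its filling do not add
neighbors to its own vertices.

A vertex has at most $10$ neighbors in the refinement or closing which
creates it, and it lies on at most two of the resulting children.
Similarly, before any hexagon is filled every vertex has degree at
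most $10$ and lies on at most four hexagons of forks. So all degrees
are at most $10+4\cdot8$.

Name each vertex by $i$, $j$, its place in one of the two chains and,
if it is not a terminal, its address within its link. The address
lists the sequence of children leading to the refinement or closing
which creates the vertex, and the role of the vertex there. Suppose a
name has place $n$ and its address involves $d$ generations. Whether
it denotes a vertex, and what the neighbors of this vertex are,
depends only on the enumerations of $A$ and $B$ up to stage
$\max\{n,d\}+2$. Indeed these stages tell us whether the chains
continue after place $n$, and whether the hexagons through the vertex
are refined or closed. Thus the vertex set and the lists of neighbors
are computable.
\end{proof}

The case distinction in the next proof follows a well known argument
of Jockusch about diagonally noncomputable functions
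(\cite{Jockusch}).

\begin{claim}
Every $4$-coloring $c$ of $G$ computes a set separating $A$ from $B$.
\end{claim}
\begin{proof}
For each $j$ let
\[
X_j=\{i\mid c(v_0)=c(v'_0)\text{ in }G_{i,j}\}.
\]
These sets are uniformly computable from $c$. If one of them separates
$A$ from $B$ we are done, so assume that none does.

Given $j$, there exists $i\in(A\setminus X_j)\cup(B\cap X_j)$, and
with oracle $c$ we can find one by enumerating $A$ and $B$. For this
$i$ the graph $G_{i,j}$ has finitely many links, and we can list them.
At least one of them has terminals of different colors. Otherwise we
would have $c(v_0)=c(v'_0)$ in the case $i\in A$, and
$c(v_0)\ne c(v'_0)$ in the case $i\in B$, against the choice of $i$.

Take the first such link, and put $j$ in $X$ if and only if its
hexagon $Z$ is trivial for $c$. This can be decided from the six
colors on $Z$, so $X$ is computable from $c$. The link is a copy of
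$E_j$. Hence Lemma \ref{link}(ii) shows that $A\subseteq X$ and
$B\cap X=\emptyset$.
\end{proof}

The three claims prove the theorem.
\end{proof}

For two colors a much simpler and well known construction suffices.

\begin{lemma}\label{paths}
There exists a highly computable disjoint union of paths all of whose
$2$-colorings have PA degree.
\end{lemma}
\begin{proof}
Define $G_i$ like $G_{i,j}$, using a path of length two in place of
each link, and take the disjoint union of the $G_i$. For every
$2$-coloring $c$ the set $\{i\mid c(v_0)=c(v'_0)\text{ in }G_i\}$
separates $A$ from $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
Assume (ii). If $\ell\ge2k-1$ then (i) follows from Theorem
\ref{schmerl}. If $\ell\ge5$ it follows from Theorem \ref{upper} with
all lists equal to $\{1,\dots,\ell\}$, because $k\le\ell$.

If (ii) fails then $(k,\ell)$ is one of $(2,2)$, $(3,3)$, $(3,4)$ and
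$(4,4)$. Lemma \ref{paths} provides a planar counterexample to (i) in
the first case, and Theorem \ref{lower} provides one in the other
three.
\end{proof}

We restate the classification in terms of the subsystems \RCA\ and
\WKL\ of second order arithmetic (see \cite{Simpson}). Let
$C(g,k,\ell)$ be the following statement: if a locally finite graph,
given together with its neighbor function, has Euler genus at most $g$
and all its finite subgraphs are $k$-colorable, then it has an
$\ell$-coloring.

\begin{cor}\label{models}
Let $g\ge0$ and $2\le k\le\ell$. If $\ell\ge\min\{2k-1,5\}$ then
$C(g,k,\ell)$ holds in every $\omega$-model of \RCA. Otherwise an
$\omega$-model of \RCA\ satisfies $C(g,k,\ell)$ if and only if it
satisfies \WKL.
\end{cor}
\begin{proof}
Theorem \ref{schmerl} and all our proofs relativize to an arbitrary
oracle. This gives the first assertion. In the remaining cases it
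shows that a model of $C(g,k,\ell)$ contains, together with any set
$Y$, a function of PA degree relative to $Y$. Such a model satisfies
\WKL. Conversely \WKL\ proves $C(g,k,\ell)$, since the
$\ell$-colorings of a graph are the paths through a bounded tree.
\end{proof}

\section{Graphs without short cycles}\label{sect:girth}

In this section we carry over the previous results to triangle-free
graphs ($t=4$) and to graphs of girth at least five ($t=3$). For the
upper bound only the copies of $K_6$ in Lemma \ref{local} have to be
replaced.

\begin{theorem}\label{upper-girth}
Let $t\in\{3,4\}$. Let $G$ be a highly computable graph of finite
Euler genus and girth at least $8-t$, and let $L$ be a computable
assignment of lists of size at least $t$. If $G$ has an $L$-coloring
then it has a computable $L$-coloring.
\end{theorem}
\begin{proof}
There are finite graphs of girth at least five which are not
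$t$-colorable (\cite{Erdos}). Let $F$ be one with the least number of
vertices, let $h$ be its Euler genus, and fix a vertex $z$ of $F$.
Then $F-z$ is $t$-colorable.

In the proof of Lemma \ref{local} take $|L^+(x)|=t$ and $|D|=t-1$. In
place of each $K_6$ attach a copy of $F$, identifying $z$ with $x$ and
giving the other vertices the list $D\cup\{\alpha\}$. This copy cannot
be colored if $x$ has color $\alpha$, because $F$ is not
$t$-colorable. It can be colored if $x$ has color $\phi(x)$, because
$F-z$ is $t$-colorable and $\phi(x)\notin D\cup\{\alpha\}$. The
resulting graph $H^+$ has girth at least $8-t$ and Euler genus at most
$g+(t-1)h|X|$, so Theorem \ref{PT} applies to its critical subgraphs.

Therefore Lemma \ref{local} holds in the present setting with
$r=\beta(g+(t-1)h|X|)$. With this value of $r$ the arguments of
Section \ref{sect:upper} apply unchanged.
\end{proof}

\begin{lemma}\label{pentagons}
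There exists a $3$-colorable highly computable triangle-free planar
graph all of whose $3$-colorings have PA degree.
\end{lemma}
\begin{proof}
For each $i$, and each $n\in\N$ with $n\le s(i)$, take two $5$-cycles
$C_n=(x_{n,m})_{m\in\Z_5}$ and $C'_n=(x'_{n,m})_{m\in\Z_5}$. For
$n<s(i)$ add the edges $x_{n,m}x_{n+1,m}$ and $x'_{n,m}x'_{n+1,m}$. If
$i\in A$ add the edges $x_{s(i),m}x'_{s(i),m}$, and if $i\in B$ add
the edges $x_{s(i),m}x'_{s(i),-m}$. The disjoint union of these graphs
over all $i$ is highly computable. Each component is the Cartesian
product of a $5$-cycle and a path, so the graph is planar,
triangle-free and $3$-colorable.

Let $c$ be a $3$-coloring. Give an edge traversed from $v$ to $w$ the
weight $1$ or $-1$ which is congruent to $c(w)-c(v)$ modulo $3$. The
total weight of an oriented cycle is a multiple of $3$ and has the
parity of its length. So it is $0$ for a $4$-cycle and $\pm3$ for a
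$5$-cycle. Orient each $C_n$ and $C'_n$ by increasing $m$. Summing
over the five $4$-cycles between $C_n$ and $C_{n+1}$ shows that these
two cycles have the same weight, and likewise for $C'_n$ and
$C'_{n+1}$. In the same way $C_{s(i)}$ and $C'_{s(i)}$ have equal
weights if $i\in A$, and opposite weights if $i\in B$. Hence the set
of $i$ for which $C_0$ and $C'_0$ have equal weights separates $A$
from $B$.
\end{proof}

\begin{theorem}
Let $t\in\{3,4,5\}$, $g\ge0$ and $2\le k\le\ell$. The following are
equivalent:
\begin{enumerate}[(i)]
\item every $k$-colorable highly computable graph of Euler genus at
most $g$ and girth at least $8-t$ has a computable $\ell$-coloring;
\item $\ell\ge\min\{2k-1,t\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $t=5$ this is Theorem \ref{classification}. For $t\in\{3,4\}$,
Theorems \ref{schmerl} and \ref{upper-girth} show that (ii) implies
(i). If (ii) fails, then either $k=\ell=2$, or $t=4$ and $k=\ell=3$.
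In these two cases (i) is refuted by Lemma \ref{paths} and Lemma
\ref{pentagons} respectively.
\end{proof}

\end{document}
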